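\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\csparse}{C_{\mathrm{sparse}}}
\newcommand{\cmax}{C_{\mathrm{max}}}

\title{A Short Proof of the Detection Thresholds\\ for the $\beta$-Model on Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mukherjee, Mukherjee and Sen on detecting sparse signals in the $\beta$-model, with its sharp constants and under its original hypotheses. The impossibility results all follow from one bound on a Kullback--Leibler divergence, which needs neither a truncation event nor the overlap of two signal sets. The analysis of the Higher Criticism Test handles the dependence between degrees using only the fact that an edge has two endpoints, and needs no local limit theorem. The same tools give the thresholds for dense signals and for the Maximum Degree Test. For the latter they weaken the assumption $\lambda\gg\log^3 n$ on the graph density to $\lambda\gg\log n$.

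\medskip\noindent\emph{Keywords:} $\beta$-model, detection boundary, higher criticism, fractional moments.
\end{abstract}

\section{Introduction}

In many networks a few vertices attract more links than the others. When these vertices are rare and their advantage is slight, it is not obvious whether their presence can be noticed at all. Mukherjee, Mukherjee and Sen \cite{MMS} settled this question for a sparse version of the $\beta$-model. Their main theorem, Theorem \ref{thm:sparse} below, gives the exact constant in the detection threshold and shows that a Higher Criticism Test on the degrees attains it.

The threshold has the same shape as for independent Gaussian observations. The degrees of a graph are dependent, however, and most of the proof in \cite{MMS} is spent on this point. In this paper we deal with the dependence through two elementary inequalities. For the upper bound, the number of vertices whose degree exceeds a given level has variance at most twice its mean. For the lower bound, the likelihood ratio of a suitable prior is pointwise at most $1+o(1)$ times a product of simple averages. After taking logarithms, only the expectation of each term matters, and their joint law plays no role.

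\subsection{Framework}

Let $\lambda\in[1,n]$ be known, and put $p=\lambda/2n$ and $q=1-p\ge 1/2$. For $\bbeta\in[0,\infty)^n$, let $\P_{\bbeta}$ be the law of the graph on $\{1,\dots,n\}$ whose edge indicators $Y_{ij}=Y_{ji}$, $i<j$, are independent with
\begin{equation}\label{eq:model}
\P_{\bbeta}(Y_{ij}=1)=\frac{\lambda}{n}\,\frac{e^{\beta_i+\beta_j}}{1+e^{\beta_i+\beta_j}}
=p\Big(1+\tanh\frac{\beta_i+\beta_j}{2}\Big).
\end{equation}
Fix $\alpha\in(0,1)$, let $s=\lceil n^{1-\alpha}\rceil$, and let $A>0$. Both $\lambda$ and $A$ may depend on $n$. With $S(\bbeta)=\{i:\beta_i\neq0\}$, the problem is to test $\bbeta=0$ against
\[
\Xi(s,A)=\{\bbeta\in[0,\infty)^n:\ |S(\bbeta)|=s,\ \beta_i\ge A\text{ for all }i\in S(\bbeta)\}.
\]
The risk of a test $T$ is $\P_0(T=1)+\sup_{\bbeta\in\Xi(s,A)}\P_{\bbeta}(T=0)$. A sequence of tests is \emph{asymptotically powerful} if the risk tends to $0$, and \emph{asymptotically powerless} if the risk is at least $1-o(1)$.

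\subsection{Background on the model and the methods}

The $\beta$-model is an undirected form of the $p_1$ model of Holland and Leinhardt \cite{HL}; see \cite{CDS}. The Gaussian detection boundary is due to Ingster \cite{Ingster} and to Donoho and Jin \cite{DJ}, who showed that higher criticism attains it. For independent observations, short lower bounds come from tensorizing the Hellinger distance \cite{CW,Kotekal}. For graphs, the usual tool is the truncated second moment method, as in \cite{AV}. It is used in \cite{MMS}, in the extension to block models by Mukherjee and Sen \cite{MS}, and in recent work of Narang, Perkins and Wee \cite{NPW} on a single planted star. Both \cite{MMS} and \cite{MS} analyse higher criticism through local limit estimates for sums of binomials. We know of no earlier proof of Theorem \ref{thm:sparse} by another route.

Several of our ingredients are borrowed. Lemma \ref{lem:tail} is a classical moderate deviation estimate with its usual proof. Lemma \ref{lem:var} and its proof are a special case of the variance drop lemma of Madiman and Barron \cite[Lemma 2]{MB}, whose idea goes back to Hoeffding \cite{H48}. The level at which we evaluate the higher criticism statistic, and the Chebyshev arguments for the tests, are those of \cite{DJ,MMS}. Priors with one signal in each block are standard in sparse estimation \cite{Johnstone}. Fractional moments are a familiar device in coding theory \cite{Gallager} and for disordered systems \cite{DGLT}. Takeuchi \cite{Takeuchi} bounds a divergence in the sparse Gaussian model by treating null and signal coordinates separately, the latter by truncation. Our contribution is Proposition \ref{prop:kl}, together with the observation that Lemma \ref{lem:var} is all one needs to know about the covariances.

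\subsection*{Notation}

The degree of vertex $i$ is $d_i$. We write $u_n\ll v_n$ if $u_n/v_n\to0$, and $u_n\asymp v_n$ if the ratio stays between two positive constants. The Kullback--Leibler divergence is $\KL(\Q\|\P)=\E_{\Q}\log(d\Q/d\P)$, and $\kl(w,u)$ is its value for Bernoulli laws with means $w$ and $u$. Throughout,
\[
m=n-1,\qquad a=\tanh\frac A2,\qquad b=\tanh A=\frac{2a}{1+a^2},\qquad \kappa=\frac{pa^2}{q}.
\]
Thus $a\le b\le 2a$ and $\lambda a^2/2\le n\kappa\le\lambda a^2$.

\section{Tests}

We study the three tests of \cite{MMS}. Put
\[
D_i=\frac{d_i-mp}{\sqrt{mpq}},\qquad N_t=\#\{i:D_i>t\}.
\]
\begin{description}
\item[Total Degree Test:] Reject when $\sum_i d_i$ exceeds a critical value.
\item[Maximum Degree Test:] Reject when $\max_i d_i$ exceeds a critical value.
\item[Higher Criticism Test:] Reject when
\[
HC:=\max\Big\{\frac{N_t-\E_0N_t}{\sqrt{\Var_0N_t}}:\ t\in\mathbb{N},\ 0<t<\sqrt{10\log n}\Big\}>\sqrt{\log n}.
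\]
\end{description}
If $\lambda\gg\log n$ and $n$ is large, each $N_t$ in the maximum equals $0$ on the empty graph and $n$ on the complete graph, so the denominators are positive. Either of the first two tests is called powerful if it is so for some sequence of critical values, and powerless if it is so for every sequence.

\section{Main Results}

We state the three theorems in the order of \cite[Section 3]{MMS}, beginning with dense signals.

\begin{theorem}\label{thm:dense}
Let $\alpha\le1/2$.
\begin{enumerate}[label=\textbf{\roman*.}]
\item If $\tanh A\ge n^{-r}/\sqrt\lambda$ with $r<1/2-\alpha$, the Total Degree Test is asymptotically powerful.
\item If $\tanh A\le n^{-r}/\sqrt\lambda$ with $r>1/2-\alpha$, every test is asymptotically powerless.
\end{enumerate}
More generally, these conclusions hold if $s\tanh(A)\sqrt{\lambda/n}$ tends to $\infty$ and to $0$, respectively.
\end{theorem}

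The main theorem concerns sparse signals.

\begin{theorem}\label{thm:sparse}
Let $1/2<\alpha<1$ and $\lambda/2n\to\theta$. Put $\csparse(\alpha)=16(1-\theta)\rho^*(\alpha)$, where
\[
\rho^*(\alpha)=\begin{cases}\alpha-\frac12,&\alpha<\frac34,\\[2pt] (1-\sqrt{1-\alpha})^2,&\alpha\ge\frac34.\end{cases}
\]
\begin{enumerate}[label=\textbf{\roman*.}]
\item If $\lambda\ll\log n$, every test is asymptotically powerless, whatever the value of $A$.
\item Let $\lambda\gg\log n$.
\begin{enumerate}[label=\textbf{\alph*)}]
\item If $\tanh A\ge\sqrt{C^*\log n/\lambda}$ with $C^*>\csparse(\alpha)$, the Higher Criticism Test is asymptotically powerful.
\item If $\tanh A\le\sqrt{C^*\log n/\lambda}$ with $C^*<\csparse(\alpha)$, every test is asymptotically powerless.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
In our lower bound the two branches of the boundary come from one formula,
\[
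\rho^*(\alpha)=\max_{0<\gamma\le1}\frac{\alpha(1+\gamma)-1}{\gamma(1+\gamma)}.
\]
Here $\gamma$ is the order of a moment of the likelihood ratio of a single vertex. The maximizer leaves the endpoint $\gamma=1$ at $\alpha=3/4$.
\end{remark}

\begin{theorem}\label{thm:max}
Let $1/2<\alpha<1$, $\lambda/2n\to\theta$ and $\lambda\gg\log n$. Put $\cmax(\alpha)=16(1-\theta)(1-\sqrt{1-\alpha})^2$. The Maximum Degree Test is
\begin{enumerate}[label=\textbf{\roman*.}]
\item asymptotically powerful if $\tanh A\ge\sqrt{C^*\log n/\lambda}$ with $C^*>\cmax(\alpha)$;
\item asymptotically powerless if $\tanh A\le\sqrt{C^*\log n/\lambda}$ with $C^*<\cmax(\alpha)$.
\end{enumerate}
\end{theorem}

Part ii is proved in \cite{MMS} for $\lambda\gg\log^3n$, using the Gumbel limit of the maximum degree. For $\log n\ll\lambda=O(\log^3n)$, that paper leaves open the critical values close to the typical null maximum. Our proof covers them.

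\section{Discussion}

The proof of Theorem \ref{thm:sparse} consists of Sections \ref{sec:binomial}, \ref{sec:kl} and \ref{sec:sparse}. We indicate what it replaces.

For the lower bound, \cite{MMS} truncates the likelihood ratio and estimates its first two moments. The second moment requires sorting the edges by their position relative to two signal sets, a tail bound under a tilted binomial law, and an average over a hypergeometric overlap. Theorems \ref{thm:dense}.ii and \ref{thm:sparse}.i need further second moment computations. Proposition \ref{prop:kl} covers all three cases. Its proof considers one signal set at a time and uses no tail estimate.

For the upper bound, \cite{MMS} computes the order of the null variance and splits the variance under the alternative into five terms. The covariance terms are controlled by local limit estimates for binomials and for sums of two binomials. Lemma \ref{lem:var} replaces all of this. It holds for every $\bbeta$, so no reduction to signals of equal size is needed either.

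\section{Proofs of main results}

Besides Chebyshev's inequality we use three standard facts.
\begin{itemize}
\item \emph{Chernoff--Hoeffding bound} \cite[Theorem 1]{H63}. If $Z$ is a sum of $m$ independent Bernoulli variables with $\E Z=mu$, and $0<u<w<1$, then $\P(Z\ge mw)\le e^{-m\,\kl(w,u)}$.
\item \emph{Data processing} \cite{CT}. For any event $E$,
$\KL(\Q\|\P)\ge\kl(\Q(E),\P(E))\ge\Q(E)\log\frac1{\P(E)}-\log2$.
\item \emph{Pinsker's inequality} \cite{CT}. For any event $E$, $|\Q(E)-\P(E)|\le\sqrt{\KL(\Q\|\P)/2}$.
\end{itemize}

\subsection{Some properties of the degrees}\label{sec:binomial}

Put $\eps=\sqrt{2pq\log n/m}$, so that $D_i>x\sqrt{2\log n}$ if and only if $d_i>m(p+x\eps)$.

\begin{lemma}\label{lem:tail}
Let $\lambda\gg\log n$, and let $x_n\to x$ and $y_n\to y$ with $x>y\ge0$. If $Z$ is a sum of $m$ independent Bernoulli variables with $\E Z=m(p+y_n\eps)$, then
\[
\P\big(Z>m(p+x_n\eps)\big)\le n^{-(x-y)^2+o(1)},
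\]
with equality if $Z$ is binomial.
\end{lemma}

\begin{proof}
By Taylor's theorem, $\kl(w,u)=(w-u)^2/(2\zeta(1-\zeta))$ for some $\zeta$ between $u$ and $w$. Since $\eps=o(p)$ and $q\ge1/2$, it follows that
\begin{equation}\label{eq:kl}
m\,\kl(p+x_n\eps,\,p+y_n\eps)=\big((x-y)^2+o(1)\big)\log n.
\end{equation}
The Chernoff--Hoeffding bound now gives the inequality.

Suppose that $Z$ is binomial, and call the probability in question $\pi$. Fix $x'>x$. By Chebyshev's inequality, a $\Bin(m,p+x'\eps)$ variable exceeds $m(p+x_n\eps)$ with probability $1-O(1/\log n)$. Data processing and \eqref{eq:kl}, with $x'$ in place of $x_n$, give
\[
(1-o(1))\log(1/\pi)\le\big((x'-y)^2+o(1)\big)\log n+\log2.
\]
Let $n\to\infty$ and then $x'\downarrow x$.
\end{proof}

\begin{lemma}\label{lem:var}
For all $\bbeta$ and $t$, we have $\Var_{\bbeta}N_t\le2\,\E_{\bbeta}N_t$.
\end{lemma}

\begin{proof}
For a set $F$ of vertex pairs, let $\chi_F=\prod_{e\in F}(Y_e-\E_{\bbeta}Y_e)/\sqrt{\Var_{\bbeta}Y_e}$. These functions form an orthonormal basis of $L^2(\P_{\bbeta})$. Expand $f_i=\mathbf 1\{D_i>t\}$ as $\sum_Fc_{i,F}\chi_F$. Since $f_i$ depends only on the pairs containing $i$, we have $c_{i,F}=0$ unless $i$ lies in every pair of $F$. For $F\neq\emptyset$ there are at most two such $i$. Hence
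\[
\Var_{\bbeta}N_t=\sum_{F\ne\emptyset}\Big(\sum_ic_{i,F}\Big)^2\le2\sum_i\sum_{F\ne\emptyset}c_{i,F}^2=2\sum_i\Var_{\bbeta}f_i\le2\,\E_{\bbeta}N_t.\qedhere
\]
\end{proof}

\subsection{A bound on the divergence}\label{sec:kl}

Let $k=\lfloor n/s\rfloor\ge n/2s$, and fix disjoint sets of vertices $B_1,\dots,B_s$, each of size $k$. Form a random set $S$ by choosing one vertex from each block, uniformly and independently. Let $\P_S$ be the law \eqref{eq:model} with $\bbeta=A\mathbf 1_S\in\Xi(s,A)$, let $\E_S$ be the expectation under $\P_S$, and let $\Q$ be the average of $\P_S$ over $S$. The risk of any test $T$ is at least
\[
\P_0(T=1)+\Q(T=0)\ge1-\sqrt{\KL(\Q\|\P_0)/2}.
\]
So every test is asymptotically powerless as soon as $\KL(\Q\|\P_0)\to0$.

\begin{prop}\label{prop:kl}
If $s^2\kappa\le1/4$, then for every $\gamma\in(0,1]$,
\[
\KL(\Q\|\P_0)\le4s^2\kappa+s\Big(\frac{e^{cn\kappa}}{\gamma k^\gamma}-\frac1k\Big),
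\qquad\text{where}\quad c=\gamma\Big(1+\frac sn\Big)-\frac{\gamma(1-\gamma)}{2(1+a)^2}\cdot\frac mn .
\]
Here $c\le2$ always, and $c\to\gamma(1+\gamma)/2$ if $a\to0$.
\end{prop}

\begin{proof}
Put $\eta=p/q\le1$ and $\xi_{ij}=(Y_{ij}-p)/q\in\{-\eta,1\}$, so that $\kappa=a^2\eta$. An edge of probability $p(1+u)$, with $u\ge0$, has likelihood ratio $1+u\xi$ with respect to the null. Since $\xi^2=\eta+(1-\eta)\xi$, such an edge satisfies
\begin{equation}\label{eq:xi}
\E\,\xi=u\eta,\qquad\E\,\xi^2\ge\eta.
\end{equation}
Under $\P_S$ we have $u=0$, $a$ or $b$ according as the edge has zero, one or two endpoints in $S$. Define
\[
\ell_i=\prod_{j\ne i}(1+a\xi_{ij}),\qquad W_h=\frac1k\sum_{i\in B_h}\ell_i .
\]

\emph{Step 1: a pointwise bound.} The products $d\P_S/d\P_0$ and $\prod_{i\in S}\ell_i$ differ only at the $\binom s2$ pairs inside $S$. There the first has the factor $1+b\xi$ and the second has $(1+a\xi)^2$. We have $b=2a-a^2b$ and $1+a\xi\ge1-a\eta\ge1-\sqrt\kappa\ge1/2$, so
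\[
1+b\xi=1+2a\xi-a^2b\xi\le(1+a\xi)^2+\kappa\le(1+4\kappa)(1+a\xi)^2.
\]
Thus $d\P_S/d\P_0\le e^{2s^2\kappa}\prod_{i\in S}\ell_i$. Averaging over $S$ gives $d\Q/d\P_0\le e^{2s^2\kappa}\prod_hW_h$, and therefore
\begin{equation}\label{eq:step1}
\KL(\Q\|\P_0)\le2s^2\kappa+\sum_{h=1}^s\E_{\Q}\log W_h.
\end{equation}

\emph{Step 2: one block.} For $v>0$ and $w\ge0$, subadditivity and concavity of $z\mapsto z^\gamma$ give
\[
\log(v+w)\le\frac{(v+w)^\gamma-1}{\gamma}\le\frac{v^\gamma+w^\gamma-1}{\gamma}\le\frac{v^\gamma}{\gamma}+w-1.
\]
Fix $S$ and $h$, let $i$ be the vertex of $S$ in $B_h$, and take $v=\ell_i/k$ and $w=W_h-v$. Each of the other $k-1$ vertices $j\in B_h$ lies outside $S$, so \eqref{eq:xi} gives $\E_S\ell_j=(1+\kappa)^s\le1+2s\kappa$. Hence
\begin{equation}\label{eq:step2}
\E_S\log W_h\le\frac{\E_S\ell_i^\gamma}{\gamma k^\gamma}+2s\kappa-\frac1k.
\end{equation}

\emph{Step 3: one vertex.} For $-1<z\le a$, Taylor's theorem gives
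\[
(1+z)^\gamma\le1+\gamma z-\frac{\gamma(1-\gamma)}{2(1+a)^2}z^2.
\]
Apply this with $z=a\xi_{ij}$ to each of the independent factors of $\ell_i^\gamma$. By \eqref{eq:xi} and $b\le2a$,
\[
\sum_{j\ne i}\E_S[a\xi_{ij}]=a\eta\big((n-s)a+(s-1)b\big)\le(n+s)\kappa,\qquad\sum_{j\ne i}\E_S[(a\xi_{ij})^2]\ge m\kappa.
\]
Using $1+x\le e^x$, we get $\E_S\ell_i^\gamma\le e^{cn\kappa}$. Insert this in \eqref{eq:step2}, average over $S$, and apply \eqref{eq:step1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dense}}

Since $s^2\kappa\asymp s^2\lambda\tanh^2(A)/n$, the hypotheses give $s^2\kappa\to\infty$ in part i and $s^2\kappa\to0$ in part ii.

\begin{proof}[Proof of Theorem \ref{thm:dense}.i]
The number of edges $M=\frac12\sum_id_i$ has variance at most $n^2p$ under every $\P_{\bbeta}$. If $\bbeta\in\Xi(s,A)$, at least $sm/2$ pairs meet $S(\bbeta)$, so $\E_{\bbeta}M-\E_0M\ge g:=smpa/2$. Reject when $M>\E_0M+g/2$. By Chebyshev's inequality the risk is at most $8n^2p/g^2=O(1/(s^2\kappa))$.
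\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}.ii]
Here $n\kappa\le s^2\kappa\to0$. Proposition \ref{prop:kl} with $\gamma=1$ gives
\[
\KL(\Q\|\P_0)\le4s^2\kappa+\frac{2s^2}{n}\big(e^{2n\kappa}-1\big)=O(s^2\kappa).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}

\begin{proof}[Proof of Theorem \ref{thm:sparse}.i]
For every $A$ we have $n\kappa\le\lambda=o(\log n)$, and so $s^2\kappa\to0$. Proposition \ref{prop:kl} with $\gamma=1$ gives
\[
\KL(\Q\|\P_0)\le4s^2\kappa+\frac sk\,e^{2\lambda}\le n^{1-2\alpha+o(1)}\to0.\qedhere
\]
\end{proof}

From now on $\lambda\gg\log n$. The set $\Xi(s,A)$ shrinks as $A$ grows, so in all the remaining proofs we may assume that $\tanh A=\sqrt{C^*\log n/\lambda}$ with $C^*>0$. Then $a\to0$ and $a/b\to1/2$. With $\rho=C^*/(16(1-\theta))$, this gives
\begin{equation}\label{eq:scale}
n\kappa=(2\rho+o(1))\log n,\qquad pa=(\sqrt\rho+o(1))\,\eps.
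\end{equation}
When proving that a test is powerful we may also decrease $C^*$, and so assume that $\rho<1$.

\begin{proof}[Proof of Theorem \ref{thm:sparse}.ii.a)]
By Chebyshev's inequality and a union bound over $t$, the Type I error is at most $\sqrt{10\log n}/\log n\to0$.

For the Type II error, let $\rho^*(\alpha)<\rho<1$. Put $x=\min\{2\sqrt\rho,1\}>\sqrt\rho$ and $t=\lfloor x\sqrt{2\log n}\rfloor$. For $\bbeta\in\Xi(s,A)$, write $\mu=\E_0N_t$ and $\Delta=\E_{\bbeta}N_t-\mu$. Under $\P_{\bbeta}$ every degree stochastically dominates $\Bin(m,p)$, and the $s$ degrees in $S(\bbeta)$ dominate $\Bin(m,p+pa)$. Lemma \ref{lem:tail} and \eqref{eq:scale} therefore give, uniformly in $\bbeta$,
\[
\mu=n^{1-x^2+o(1)},\qquad\Delta\ge s\big(n^{-(x-\sqrt\rho)^2+o(1)}-n^{-x^2+o(1)}\big)=n^{1-\alpha-(x-\sqrt\rho)^2+o(1)}.
\]
We claim that
\begin{equation}\label{eq:exponent}
1-\alpha-(x-\sqrt\rho)^2>\frac{1-x^2}{2}.
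\end{equation}
If $\rho<1/4$, then $\alpha<3/4$ and $x=2\sqrt\rho$, and \eqref{eq:exponent} is the hypothesis $\rho>\alpha-1/2$. If $\rho\ge1/4$, then $x=1$ and \eqref{eq:exponent} reads $\sqrt\rho>1-\sqrt{1-\alpha}$. This is the hypothesis when $\alpha\ge3/4$, and it follows from $\sqrt\rho\ge1/2$ when $\alpha<3/4$.

Since $x\le1$, \eqref{eq:exponent} shows that $\Delta\to\infty$ and $\Delta^2\gg\mu\log n$, uniformly in $\bbeta$. If the test accepts, then Lemma \ref{lem:var} under the null gives $N_t-\mu\le\sqrt{2\mu\log n}\le\Delta/2$ for large $n$. By Chebyshev's inequality and Lemma \ref{lem:var} under $\P_{\bbeta}$,
\[
\P_{\bbeta}\big(HC\le\sqrt{\log n}\big)\le\frac{4\Var_{\bbeta}N_t}{\Delta^2}\le\frac{8(\mu+\Delta)}{\Delta^2}\to0
\]
uniformly over $\Xi(s,A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sparse}.ii.b)]
Let $\rho<\rho^*(\alpha)$. By \eqref{eq:scale}, $s^2\kappa=n^{1-2\alpha+o(1)}\to0$. Since $k=n^{\alpha+o(1)}$, Proposition \ref{prop:kl} gives, for each fixed $\gamma\in(0,1]$,
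\[
\KL(\Q\|\P_0)\le o(1)+n^{f(\gamma)+o(1)},\qquad f(\gamma)=1-\alpha(1+\gamma)+\rho\gamma(1+\gamma).
\]
If $\alpha<3/4$, then $f(1)=2(\rho-\rho^*(\alpha))<0$. If $\alpha\ge3/4$, put $w=\sqrt{1-\alpha}\le1/2$ and $\gamma=w/(1-w)\le1$. Then
\[
f(\gamma)=w\Big(\frac{\rho}{(1-w)^2}-1\Big)<0.
\]
In both cases $\KL(\Q\|\P_0)\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:max}}

We keep the normalization \eqref{eq:scale}. Lemma \ref{lem:var} and Chebyshev's inequality give
\begin{equation}\label{eq:zero}
\P_{\bbeta}(N_t=0)\le2/\E_{\bbeta}N_t.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:max}.i]
Since $0<1-\sqrt\rho<\sqrt{1-\alpha}$, we can fix $x>1$ with $(x-\sqrt\rho)^2<1-\alpha$. Put $t=x\sqrt{2\log n}$ and reject when $\max_id_i>m(p+x\eps)$, that is, when $N_t\ge1$. By Lemma \ref{lem:tail} the Type I error is at most $\E_0N_t=n^{1-x^2+o(1)}\to0$. Also $\E_{\bbeta}N_t\ge n^{1-\alpha-(x-\sqrt\rho)^2+o(1)}\to\infty$ uniformly over $\Xi(s,A)$, so the Type II error tends to $0$ by \eqref{eq:zero}.
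\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}.ii]
Since $1-\sqrt\rho>\sqrt{1-\alpha}$, we can fix $x\in(\sqrt\rho,1)$ so close to $1$ that
\[
(x-\sqrt\rho)^2>1-\alpha\qquad\text{and}\qquad1-x^2<\alpha-\tfrac12.
\]
Put $K_0=m(p+x\eps)$ and fix a set $S$ of size $s$. Couple $Y\sim\P_0$ and $Y'\sim\P_{A\mathbf 1_S}$, independently across pairs, so that $Y_{ij}\le Y'_{ij}$. Let $d_i$ and $d_i'$ be the degrees in the two graphs. The test with critical value $K$ has risk at least $1-\P(E_K)$, where
\[
E_K=\{\max_id_i\le K<\max_id_i'\}.
\]
We show that $\P(E_K)\to0$ uniformly in $K$.

If $K\le K_0$, then \eqref{eq:zero} and Lemma \ref{lem:tail} give $\P(E_K)\le\P(\max_id_i\le K_0)\le n^{x^2-1+o(1)}\to0$.

Let $K>K_0$. On $E_K$ some vertex $j$ has $d_j\le K<d_j'$. If $j\in S$, then $\E d_j'=m(p+(\sqrt\rho+o(1))\eps)$, so by Lemma \ref{lem:tail} this has probability at most $n^{-(x-\sqrt\rho)^2+o(1)}$. If $j\notin S$, there must be an $i\in S$ with $Y_{ij}<Y_{ij}'$ and $d_j'-Y_{ij}'>K_0-1$. For each $i$ these two events are independent. The first has probability $pa\le\sqrt\kappa=n^{-1/2+o(1)}$. The second has probability at most $\P(d_j'>K_0-1)\le n^{-x^2+o(1)}$ by Lemma \ref{lem:tail}, because $\E d_j'=m(p+o(\eps))$ and $m\eps\to\infty$. Summing over $j$ and $i$,
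\[
\P(E_K)\le n^{1-\alpha-(x-\sqrt\rho)^2+o(1)}+n^{(1-x^2)-(\alpha-1/2)+o(1)}\to0.\qedhere
\]
\end{proof}

\end{document}
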